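\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{tm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mon}{\mathbf{Mon}} \newcommand{\Rf}{\mathbf{Ref}}
\newcommand{\Sp}{\mathbf{Sp}} \newcommand{\SO}{\mathbf{SO}} \newcommand{\OO}{\mathbf{O}}
\newcommand{\GL}{\mathbf{GL}} \newcommand{\SL}{\mathbf{SL}}
\newcommand{\cP}{\mathcal{P}} \newcommand{\cQ}{\mathcal{Q}} \newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cJ}{\mathcal{J}}

\title{Picard-Vessiot groups of Lauricella's hypergeometric systems $E_C$
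for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Zariski closure of the monodromy group of Lauricella's $F_C$ in
$n\ge2$ variables for all complex parameters, with no irreducibility assumption.
It is the product of an explicit commutative group and commuting copies of a group
$G_W\ltimes U$. The reductive group $G_W$ is linear, symplectic or orthogonal according
to a simple condition on the parameters, except in the cases where it is finite, which
we characterize. The unipotent radical $U$ is given explicitly.
As an application, we compute the transcendence degree of the field generated by $F_C$
and its derivatives.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The Picard-Vessiot groups of irreducible hypergeometric equations ${}_{n+1}F_n$ are known
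from the work of Beukers and Heckman \cite{BH}, and reducible hypergeometric equations
were treated by Boussel \cite{Bo}. We consider both problems for the system $E_C(a,b,c)$ of
rank $2^n$ satisfied by Lauricella's series
\[
F_C(a,b,c;x)=\sum_{m_1,\dots,m_n\ge0}
\frac{(a)_{m_1+\dots+m_n}(b)_{m_1+\dots+m_n}}
{(c_1)_{m_1}\cdots(c_n)_{m_n}\,m_1!\cdots m_n!}\,x_1^{m_1}\cdots x_n^{m_n}.
\]
The singularities of this system are regular, so its Picard-Vessiot group is the Zariski
closure $\overline{\Mon}$ of the monodromy group. We determine $\overline{\Mon}$ for every
$n\ge2$ and every $(a,b,c)\in\CC^{n+2}$.

For $n=2$ and general parameters the answer is $\GL_4(\CC)$, by Sasaki \cite{Sa}.
For any $n$, the group $\Mon$ is generated by a transformation $M_0$ with
$\mathrm{rank}(M_0-1)\le1$ and by commuting transformations $M_1,\dots,M_n$. Their matrices
in the irreducible case are due to Goto \cite{Go1} and Goto--Matsumoto \cite{GM}.
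The result closest to ours is the main theorem of Goto and Koike \cite{GK}: under the
hypothesis that the identity component $\Mon^0$ is irreducible, $\overline{\Mon}$ contains
$\SL_{2^n}$, $\Sp_{2^n}$ or $\SO_{2^n}$ as a normal subgroup. When $\det M_0=\pm1$, that
theorem leaves two alternatives. They also verified the hypothesis when $\Mon$ is infinite
and irreducible and at most one of $c_1,\dots,c_n,a-b$ lies in $\frac12+\ZZ$.
The finite irreducible groups were classified by Kato \cite{Ka} for $n=2$ and by Goto
\cite{Go2} for $n\ge3$. None of these results applies to reducible systems, for instance to
those with integral parameters.

In Theorem \ref{main} we remove the hypothesis of \cite{GK} and decide between the
alternatives. Let $\Rf$ be the normal closure of $M_0$ in $\Mon$. Then $\overline{\Mon}$
is generated by $\overline{\Rf}$ and the closures of the cyclic groups
$\langle M_k\rangle$, and $\overline{\Rf}$ is a product of commuting conjugates of one
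explicit group $G\cong G_W\ltimes U$. Here $G_W$ acts irreducibly on a subquotient $W$ of
the solution space. Unless it is finite, it contains $\SL(W)$ or equals $\Sp(W)$ or
$\OO(W)$, and we say which in terms of the parameters modulo $\ZZ$. The unipotent radical
$U$ depends also on their integer parts, and its dimension is obtained by counting
words in $0$ and $1$. Theorem \ref{finite} gives a necessary and sufficient condition for
$G_W$ to be finite. If $n\ge3$ and at least three of $c_1,\dots,c_n,a-b$ lie outside
$\frac12+\ZZ$, there are just three such cases. All of them are reducible, and $G_W$ is the
Weyl group of type $E_6$ or the Hessian reflection group $G_{25}$.

The use of $\Rf$ and the recognition of classical groups by a reflection follow
\cite{BH} and \cite{GK}, and the finiteness criterion is modelled on the interlacing
criterion of \cite{BH}. Computing a unipotent radical as a module over the reductive
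quotient is a standard method of differential Galois theory; see \cite{Be}. The counting of
words uses the bracketing of Greene and Kleitman \cite{GrK}.

In the last section we apply these results to the series $F_C$ itself, and to the case
$a=b=c_k=1$, where it is a period of a family of Calabi-Yau varieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monodromy of $E_C$ for arbitrary parameters}
\subsection{The system and its parameters}
Throughout, $n\ge2$ and $\ii=\sqrt{-1}$. With $\theta_k=x_k\partial/\partial x_k$ and
$\theta=\sum_k\theta_k$, the system $E_C(a,b,c)$ is given by the operators
\[
\theta_k(\theta_k+c_k-1)-x_k(\theta+a)(\theta+b)\qquad(k=1,\dots,n).
\]
By \cite{HT}, it has rank $2^n$ and is non-singular on the complement $X$ of the
coordinate hyperplanes and the hypersurface $\prod(1\pm\sqrt{x_1}\pm\dots\pm\sqrt{x_n})=0$.
Let $V$ be the space of solutions near $(\frac1{2n^2},\dots,\frac1{2n^2})$.
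By \cite{Go1}, $\pi_1(X)$ is generated by a loop around the hypersurface and $n$ commuting
loops around the hyperplanes. We write $M_0$ and $M_1,\dots,M_n$ for their actions on $V$.
Put
\[
\alpha=e^{2\pi\ii a},\quad \beta=e^{2\pi\ii b},\quad \gamma_k=e^{2\pi\ii c_k},\quad
\gamma_0=\alpha/\beta,\quad
\delta_0=(-1)^{n+1}\frac{\gamma_1\cdots\gamma_n}{\alpha\beta}.
\]
For $I=(i_1,\dots,i_n)\in\{0,1\}^n$, put $\bar I=(1-i_1,\dots,1-i_n)$ and
\begin{gather*}
a_I=a+\sum_k i_k(1-c_k),\qquad b_I=b+\sum_k i_k(1-c_k),\\
f_I=\prod_k x_k^{i_k(1-c_k)}\cdot F_C(a_I,b_I,c_I;x),
\end{gather*}
where $c_I$ is obtained from $c$ by replacing $c_k$ with $2-c_k$ whenever $i_k=1$.
If no $c_k$ is an integer, the $f_I$ form a basis of $V$, and $M_kf_I=\gamma_k^{-i_k}f_I$.
We call the parameters \emph{resonant} if some $a_I$ or $b_I$ is an integer. These are
exactly the parameters for which $\Mon$ is reducible (\cite{HT}, \cite{GM}).

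We use two classical substitutions, both checked directly on the operators.
\begin{itemize}
\item[(i)] $f=x_k^{1-c_k}g$ replaces $a,b,c_k$ by $a+1-c_k$, $b+1-c_k$, $2-c_k$.
For $c_k\in\ZZ$ it does not change $\Mon$.
\item[(ii)] $f(x)=y_n^a\,g(y)$ with $y=(x_1/x_n,\dots,x_{n-1}/x_n,1/x_n)$ replaces $b,c_n$
by $a-c_n+1$, $a-b+1$. It exchanges $\gamma_0$ and $\gamma_n$, and preserves $\delta_0$ and
$\Rf$. The monodromy group of $f$ is obtained from that of $g$ by multiplying the
generator around $y_n=0$ by $\alpha$.
\end{itemize}
After these substitutions and a renumbering of the variables, there are integers
$0\le z\le r\le n$ such that
\begin{equation}\label{norm}
\begin{split}
&c_k\in\ZZ \iff k\le z,\qquad 1\ge c_1\ge\dots\ge c_z,\\
&\gamma_k=-1\iff k>r\quad(1\le k\le n),\qquad \gamma_0=-1\ \text{ if } r<n.
\end{split}
\end{equation}
Thus $r$ is the smaller of $n$ and the number of $k\in\{0,\dots,n\}$ with $\gamma_k\ne-1$.
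We assume \eqref{norm} from now on. If (ii) has been used to reach it, the factor $\alpha$
has to be restored to the corresponding generator $M_k$ in \eqref{product} below.

\subsection{Circuit transformations}
Consider the algebra
\[
A=\CC[t_1,\dots,t_n]\big/\big((t_k-1)(t_k-\gamma_k^{-1})\ ;\ k=1,\dots,n\big).
\]
Choose square roots $\tau_k$ of $\gamma_k$ and put $T_k=\tau_kt_k$ and
$\lambda_k=\tau_k+\tau_k^{-1}$, so that
\begin{equation}\label{quad}
T_k^2=\lambda_kT_k-1 .
\end{equation}
Let $\xi\mapsto\xi^*$ be the automorphism of $A$ with $T_k^*=T_k^{-1}$.
Put $t=t_1\cdots t_n$, and let $\int\xi$ be the coefficient of $t$ when $\xi$ is written in
the basis of square-free monomials. The pairing $\int\xi\zeta$ is non-degenerate. We define
\[
\rho=t^{-1}(t-\alpha^{-1})(t-\beta^{-1}),\qquad \phi(\xi)=\int\rho\,\xi .
\]
Let $[j]_k$ $(j\in\ZZ)$ be given by $[0]_k=0$, $[1]_k=1$ and
$[j+1]_k+[j-1]_k=\lambda_k[j]_k$, so that $[-j]_k=-[j]_k$. For $m\in\ZZ^n$ and
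$T^m=\prod T_k^{m_k}$ we have $\int T^m=\prod\tau_k[m_k]_k$, and hence
\begin{equation}\label{phi}
\phi(T^m)=\prod_k[1+m_k]_k-\delta_0\prod_k[1-m_k]_k-\kappa\prod_k[m_k]_k ,
\end{equation}
where $\kappa=(\alpha^{-1}+\beta^{-1})\tau_1\cdots\tau_n$. In particular
\begin{equation}\label{values}
\phi(1)=1-\delta_0,\qquad \phi(T_k)=\lambda_k,\qquad \phi(T_k^{-1})=-\delta_0\lambda_k .
\end{equation}
Note that $\lambda_k=0$ if and only if $\gamma_k=-1$, and $\kappa=0$ if and only if
$\gamma_0=-1$.

\begin{prop}[{\cite[Theorem 3.3, Corollary 3.5]{GM}}]\label{nonres}
The solution
\[
v=\sum_I\frac{\prod_k\Gamma\big((-1)^{i_k}(1-c_k)\big)}{\Gamma(1-a_I)\Gamma(1-b_I)}\,f_I
\]
extends holomorphically to all non-resonant parameters. For such parameters, $t_k\mapsto M_k$
makes $V$ a free $A$-module with generator $v$, and $M_0f=f-\ell(f)v$, where
$\ell(\xi v)=\phi(\xi)$.
\end{prop}

To compare this with the matrices of \cite{GM}, which are reproduced in \cite[\S2.2]{GK},
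identify $V$ with $(\CC^2)^{\otimes n}$ as is done there. Then $v={}^t(0,1)^{\otimes n}$,
the transformation $M_k$ acts on the $k$-th factor by
$\left(\begin{smallmatrix}1&-\gamma_k^{-1}\\0&\gamma_k^{-1}\end{smallmatrix}\right)$, and
\[
\ell=\bigotimes_k(-\gamma_k,1)-\delta_0\bigotimes_k(1,1)
-(\alpha^{-1}+\beta^{-1})\bigotimes_k(-\gamma_k,0).
\]
Applied to $T^mv$, these three terms give the three terms of \eqref{phi}.

At resonant parameters $v$ need not generate $V$, so we need another basis.
Write $I\preceq J$ if $i_k\le j_k$ for $k\le z$ and $i_k=j_k$ for $k>z$.
Let $\rho_I$ be the product of the factor $t-\alpha^{-1}$, taken if $a_I\in\ZZ_{>0}$, and
the factor $t-\beta^{-1}$, taken if $b_I\in\ZZ_{>0}$. By \eqref{norm}, $\rho_I$ divides
$\rho_J$ as a polynomial when $I\preceq J$. Finally, put $u_I=\prod_ku_{k,i_k}$ and
$u'_I=\prod_ku'_{k,i_k}$, where
\[
\begin{array}{c|cccc}
 & u_{k,0}&u_{k,1}&u'_{k,0}&u'_{k,1}\\ \hline
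k\le z& 1& t_k-1& t_k-\gamma_k^{-1}&1\\
k>z& t_k-\gamma_k^{-1}& t_k-1& t_k-\gamma_k^{-1}&t_k-1
\end{array}
\]

\begin{prop}\label{all}
For arbitrary parameters satisfying \eqref{norm}, $t_k\mapsto M_k$ makes $V$ an $A$-module,
and there are $v\in V$ and $\ell\in V^\vee$ with
\[
M_0f=f-\ell(f)v,\qquad \ell(\xi v)=\phi(\xi)\qquad(f\in V,\ \xi\in A).
\]
Moreover there are bases $\{g_I\}$ of $V$ and $\{g'_J\}$ of the dual space $V^\vee$ such that
\begin{gather*}
g'_J(\xi g_I)=\begin{cases}\int\xi\,(\rho_J/\rho_I)\,u_Iu'_J&(I\preceq J),\\
0&(\text{otherwise}),\end{cases}\\
g'_J(\xi v)=\int\xi\,\rho_J\,u'_J,\qquad \ell(\xi g_I)=\int\xi\,(\rho/\rho_I)\,u_I .
\end{gather*}
These formulas determine the matrices of $M_0,\dots,M_n$ in the basis $\{g_I\}$.
\end{prop}

\begin{proof}
The principal symbols of our operators do not depend on the parameters, and over $X$ their
only common zero is the zero section. So the system defines a coherent sheaf on
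$X\times\CC^{n+2}$, which is locally free because all its fibres have dimension $2^n$.
Hence the spaces $V$ form a holomorphic vector bundle over the parameter space, and the
$M_i$ are holomorphic.

Let the parameters vary in a small ball $\Omega$ around the given point, keeping $z$ and the
choice of factors in each $\rho_I$ fixed. Let $\Omega_1\subset\Omega$ be the non-resonant part,
and $\Omega_2\subset\Omega$ the part where no $c_k$ is an integer. On $\Omega_1$ the element
$\rho$ is invertible in $A$, and we put
\[
g_I=\rho_I^{-1}u_Iv,\qquad g'_J(\xi v)=\int\xi\rho_Ju'_J .
\]
The $u_I$ form a basis of $A$, and the ideal $Au_I$ is spanned by the $u_J$ with
$J\succeq I$. So the passage from $\{u_Iv\}$ to $\{g_I\}$ is triangular and invertible, and
$\{g_I\}$ is a holomorphic frame on $\Omega_1$.

Next we express $g_I$ in the holomorphic frame $\{f_J\}$ on $\Omega_2$. There $u_I$ acts on
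$f_J$ by a scalar, which is non-zero if $J\succeq I$ and zero otherwise. The element
$t-\alpha^{-1}$ acts by $\alpha^{-1}(e^{2\pi\ii a_J}-1)$, and similarly for $t-\beta^{-1}$.
Hence the eigenvalue of $\rho_J$ on $f_J$, multiplied by $\Gamma(1-a_J)\Gamma(1-b_J)$, is
holomorphic and nowhere zero on $\Omega$. So the coefficient of $f_J$ in $g_I$ is zero unless
$J\succeq I$, and in that case it is a unit on $\Omega_2$ times the eigenvalue of the polynomial
$\rho_J/\rho_I$. Therefore $\{g_I\}$ is also a holomorphic frame on $\Omega_2$.
The complement of $\Omega_1\cup\Omega_2$ has codimension at least two. By Hartogs' theorem,
applied to the $g_I$ and to the inverse of their determinant, $\{g_I\}$ extends to a frame
on $\Omega$.

Since $u_Iu'_J=0$ unless $I\preceq J$, all formulas of the proposition hold on $\Omega_1$.
Their right-hand sides are holomorphic on $\Omega$, and the matrix $(g'_J(g_I))$ is triangular
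with diagonal entries $\int u_Iu'_I\ne0$. Thus $\{g'_J\}$ extends to a frame of the dual
bundle, $v$ and $\ell$ extend holomorphically, and all the identities persist by continuity.
\end{proof}

\subsection{Annihilators of $v$ and $\ell$}
Let $B\subset A$ be the subalgebra generated by $t_1,\dots,t_r$. We construct a basis of $B$
adapted to $v$, $\ell$ and $\rho$ at the same time.

Given $I$, look at the word $i_1\cdots i_z$. Pair a letter $1$ with a letter $0$ standing
immediately to its right, delete both, and repeat as long as possible. The unpaired letters
form a word $0\cdots01\cdots1$. If there is exactly one unpaired $0$, let $I^+$ be obtained
from $I$ by changing it to $1$. For a function $d:\{0,1\}^n\to\{0,1,2\}$, we call $I$
\emph{$d$-null} if $d(I)\ge1$ and one of the following holds:
\begin{itemize}
\item there is no unpaired $0$;
\item there is exactly one unpaired $0$, and $d(I^+)=2$.
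\end{itemize}
When $z=0$ this just means $d(I)\ge1$. We use three functions, each counting with multiplicity:
\begin{align*}
d^+(I)&=\text{the number of positive integers among } a_I,\ b_I,\\
d^-(I)&=\text{the number of non-positive integers among } a_{\bar I},\ b_{\bar I},\\
d^0(I)&=\text{the number of integers among } a_I,\ b_I.
\end{align*}
Let $\cP\subset\{0,1\}^r$ be the set of truncations $(i_1,\dots,i_r)$ of those $I$ which are not
$d^+$-null. Define $\cQ$ and $\cW$ in the same way from $d^-$ and $d^0$, and put
\[
p=|\cP|,\qquad q=|\cQ|,\qquad s=|\cP\cap\cQ|,\qquad w=|\cW|.
\]
For $k\le z$ put $N_k=t_k-1$. For $k>z$ let $\pi_{k,0},\pi_{k,1}\in\CC[t_k]$ be the non-zero
idempotents with $t_k\pi_{k,i}=\gamma_k^{-i}\pi_{k,i}$. For $I$ in $\{0,1\}^r$ or in $\{0,1\}^n$, put
\[
\omega_I=\prod_{\text{pairs }k<l}(N_k-N_l)\prod_{\substack{k\le z\text{ unpaired}\\ i_k=1}}N_k
\ \prod_{k>z}\pi_{k,i_k}.
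\]

\begin{lem}\label{ann}
The $\omega_I$ with $I\in\{0,1\}^r$ form a basis of $B$. The kernels of the three maps
$\xi\mapsto\xi v$, $\xi\mapsto\ell\circ\xi^*$ and $\xi\mapsto\rho\xi$ on $B$ are spanned by the
$\omega_I$ with $I\notin\cP$, $I\notin\cQ$ and $I\notin\cW$ respectively.
\end{lem}

\begin{proof}
For $I\in\{0,1\}^r$, the element $\omega_I$ is the sum of the $\omega_J$ over all
$J\in\{0,1\}^n$ extending $I$. So it is enough to prove that the $\omega_J$ form a basis of $A$,
and that the three kernels in $A$ are spanned by the $\omega_J$ with $J$ $d$-null, for
$d=d^+,d^-,d^0$ respectively.

The algebra $A$ is a product of copies of $C=\CC[N_1,\dots,N_z]/(N_1^2,\dots,N_z^2)$, indexed by
$(i_{z+1},\dots,i_n)$. The kernels are ideals, so we may work in one copy. We identify $I$ with
$S=\{k\le z\mid i_k=1\}$, write $S^c$ for the complement of $S$ in $\{1,\dots,z\}$, and put
$N_S=\prod_{k\in S}N_k$ and $L=N_1+\dots+N_z$. In $C$, the element $t$ is a constant multiple of
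$\exp L$. Thus $t-\alpha^{-1}$ is a unit if $a_I\notin\ZZ$ and a unit times $L$ otherwise, and
similarly for $t-\beta^{-1}$. The elements $u_I$ and $u'_I$ are non-zero multiples of $N_S$ and
$N_{S^c}$, and they vanish in the other copies. The automorphism $*$ sends $N_k$ to $-N_k$ and
exchanges $\pi_{k,0}$ with $\pi_{k,1}$. By Proposition \ref{all} and the non-degeneracy of
$\int$, the three kernels are therefore defined by
\[
L^{d(S)}N_{S^c}\,\xi=0\quad\text{for all }S,
\]
with $d=d^+,d^-,d^0$. Each of these $d$ is a non-decreasing function of the weight
$\sum_{k\in S}(1-c_k)$, and in particular is monotone under inclusion. Hence the condition is
equivalent to
\begin{equation}\label{cond}
L^2\xi=0,\qquad \xi\in C_1,\qquad L\xi\in C_2,
\end{equation}
where $C_j$ is the span of the $N_S$ with $d(S)\ge j$.

Apart from $N_S$, the monomials of $\omega_S$ arise by replacing some indices with larger ones,
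and by \eqref{norm} this does not decrease the weight. So the $\omega_S$ form a basis of $C$, and
$C_j$ is spanned by the $\omega_S$ with $d(S)\ge j$. Since $(N_k+N_l)(N_k-N_l)=0$, we have
$L\omega_S=0$ if there is no unpaired $0$, and $L\omega_S=\omega_{S^+}$ if there is exactly one.
These two kinds of $\omega_S$ span $\ker L^2$. Indeed, the words with given pairs form a chain of
subsets symmetric about the middle rank (\cite{GrK}). By the representation theory of
$\mathfrak{sl}_2$ on $C=(\CC^2)^{\otimes z}$, the lengths of these chains are the sizes of the
Jordan blocks of $L$, and we have taken the top two members of each chain (or its only member).
Now \eqref{cond} says exactly that $\xi$ is a combination of the $\omega_S$ with $S$ $d$-null.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zariski closure of the monodromy group}
\subsection{The reflection subgroup and its closure}
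If $m_k$ is odd for some $k>r$, then $[1\pm m_k]_k=0$ and $\kappa=0$, so
\begin{equation}\label{block}
\phi(T^m)=0 .
\end{equation}
Hence the ideal $B_0=\{\xi\in B\mid\phi(\xi B)=0\}$ is the kernel of $\xi\mapsto\rho\xi$ on $B$.
We put
\[
W=B/B_0,\qquad \dim W=w .
\]
We make $\cE=B\otimes B$ an associative algebra, acting on $B$ and on $W$, by
\[
(\xi\otimes\zeta)(\xi'\otimes\zeta')=\phi(\zeta^*\xi')\,\xi\otimes\zeta',\qquad
(\xi\otimes\zeta)\,\xi'=\phi(\zeta^*\xi')\,\xi ,
\]
and we adjoin a unit element $1$ to it. By Proposition \ref{all}, there is a homomorphism
\[
\iota:\CC1\oplus\cE\to\mathrm{End}(V),\qquad
\iota(\xi\otimes\zeta)f=\ell(\zeta^*f)\,\xi v .
\]
By Lemma \ref{ann}, the endomorphisms $E_{IJ}=\iota(\omega_I\otimes\omega_J)$ with
$(I,J)\in\cP\times\cQ$ are linearly independent, and the other $E_{IJ}$ vanish.
The elements
\[
R_m=1-T^m\otimes T^m\qquad(m\in\ZZ^r)
\]
are invertible, and $\iota(R_m)=M^mM_0M^{-m}$, where $M^m=\prod M_k^{m_k}$. Let $G_W$ be the
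Zariski closure of the group which they generate in $\GL(W)$.

We say that the parameters are of
\begin{itemize}
\item[] \emph{type} (II) if $\delta_0=1$, and either $n$ is odd or
$-1\in\{\gamma_0,\dots,\gamma_n\}$;
\item[] \emph{type} (III) if $\delta_0=-1$, and either $n$ is even or
$-1\in\{\gamma_0,\dots,\gamma_n\}$;
\item[] \emph{type} (I) otherwise.
\end{itemize}
For types (II) and (III), \eqref{phi} gives $\phi(\xi^*)=-\delta_0\phi(\xi)$. Then
$\phi(\zeta^*\xi)$ is a non-degenerate form on $W$, alternating for (II) and symmetric for (III).
Moreover $(\xi\otimes\zeta)^\dagger=-\delta_0\,\zeta\otimes\xi$ defines an anti-involution, which
induces the adjoint on $W$, and $R_mR_m^\dagger=1$.

\begin{tm}\label{main}
Let $n\ge2$, and let $a,b,c_1,\dots,c_n$ be arbitrary complex numbers, normalized as in
\eqref{norm}.
\\
{\rm (1)} Unless $G_W$ is finite {\rm(}see Theorem {\rm\ref{finite})}, it is
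\[
\{g\in\GL(W)\mid\det g\in\overline{\langle\delta_0\rangle}\},\qquad \Sp(W),\qquad \OO(W)
\]
for types {\rm (I)}, {\rm (II)}, {\rm (III)} respectively.
\\
{\rm (2)} Let $\widetilde G$ be the group of all $g\in1+\cE$ which act on $W$ by an element of
$G_W$ and which, for types {\rm (II)} and {\rm (III)}, satisfy $gg^\dagger=1$. Put
$G=\iota(\widetilde G)$. Then
\begin{equation}\label{product}
\overline{\Rf}=\prod_{J\in\{0\}^r\times\{0,1\}^{n-r}}M^JGM^{-J},\qquad
\overline{\Mon}=\overline{\Rf}\cdot\overline{\langle M_1\rangle}\cdots
\overline{\langle M_n\rangle},
\end{equation}
and the $2^{n-r}$ factors of $\overline{\Rf}$ commute with each other.
\\
{\rm (3)} We have $G\cong G_W\ltimes U$, where $U$ is unipotent of class at most two, and
\[
\dim U=\begin{cases}pq-w^2&\text{for type {\rm (I)}},\\[1mm]
pq-\frac12s(s-\delta_0)-\frac12w(w+\delta_0)&\text{for types {\rm (II)} and {\rm (III)}}.
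\end{cases}
\]
\end{tm}

\begin{rem}\label{explicit}
(1) For $k\le z$ we have $\overline{\langle M_k\rangle}=1+\CC(M_k-1)$. For $k>z$, this group acts
trivially on the $1$-eigenspace of $M_k$ and through $\overline{\langle\gamma_k\rangle}$ on the
other eigenspace. So every factor in \eqref{product} is an explicit matrix group, by Proposition
\ref{all}. The products need not be direct.
\\
(2) Suppose that $G_W$ is infinite. For type (I), $G$ consists of all $g\in1+\sum\CC E_{IJ}$ with
$\det g\in\overline{\langle\delta_0\rangle}$. For types (II) and (III), the Lie algebra of $G$ is
spanned by the $E_{IJ}+\delta_0E_{JI}$.
\\
(3) Suppose in addition that the type is (I) and no $2c_k$ is an integer. In the basis $\{f_I\}$,
the group $\overline{\Rf}$ is then defined by the condition on $\det g$ and two further conditions.
The $I$-th row of $g-1$ vanishes when $a_I$ or $b_I$ is a positive integer, and the $I$-th column
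vanishes when $a_I$ or $b_I$ is a non-positive integer.
\end{rem}

If $r=0$, then $B=\CC$, the group $\widetilde G$ is the closure of $\langle R_0\rangle$, and
(1) is clear. For $r\ge1$ the proof rests on three lemmas, in which \emph{we assume $r\ge1$}.
By \eqref{values}, each $T^m$ is then non-zero in $W$, and $R_m$ acts on $W$ as a reflection
(that is, $R_m-1$ has rank one) with determinant $\delta_0$.
Multiplication by $T_k$ $(k\le r)$ permutes the $R_m$ by conjugation, and so normalizes $G_W$.

\begin{lem}\label{dual}
The $G_W$-module $W$ is irreducible. It is isomorphic to its dual if and only if the type is
{\rm (II)} or {\rm (III)}.
\end{lem}

\begin{proof}
No non-zero vector of $W$ is fixed by all $R_m$, so a non-zero submodule contains some $T^m$.
Since $\phi(T_k^{\pm1})\ne0$ for $k\le r$, it then contains $T_k^{\pm1}T^m$, and so it is $W$.

Suppose that $W$ carries a non-zero invariant bilinear form $\langle\ ,\ \rangle$. This form is
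non-degenerate and unique up to a scalar. Hence it is $\epsilon$-symmetric with $\epsilon=\pm1$,
and $T_k$ multiplies it by a constant $\nu_k$. The fixed space of $R_0$ is orthogonal to the
image of $R_0-1$, so we may scale the form to have $\phi(\xi)=\langle\xi,1\rangle$.
Invariance under $R_0$ now gives $\phi(1)=1+\epsilon$, that is, $\delta_0=-\epsilon$. Therefore
\[
\phi(T^{-m})=-\delta_0\,\nu^{-m}\phi(T^m).
\]
By \eqref{values}, all $\nu_k$ are $1$. If $\gamma_0=-1$, we are done. Otherwise $r=n$ and
$\kappa\ne0$, and taking $m=(1,\dots,1)$ gives $\delta_0=(-1)^{n+1}$. So the type is (II) or (III).
The converse was seen above.
\end{proof}

We recall \cite[Proposition 6.4]{BH}. Let a connected irreducible algebraic group
$D\subset\SL(W)$ be normalized by a reflection of determinant $\delta$. Then $D=\SL(W)$, or
$\delta=1$ and $D$ is a symplectic group, or $\delta=-1$ and $D$ is a special orthogonal group.

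\begin{lem}\label{classical}
Assertion {\rm (1)} of Theorem {\rm\ref{main}} holds.
\end{lem}

\begin{proof}
We may assume that $w\ge2$ and $G_W$ is infinite. The isotypic components of $W$ under the
identity component $G_W^0$ are permuted transitively by the group generated by $R_0$ and
$T_1,\dots,T_r$. Each $T_k$ preserves every component. Indeed, if $\xi\ne0$ and $T_k\xi$ lay in
different components, then $T_k^2\xi=\lambda_kT_k\xi-\xi$ would lie in no component, as
$\lambda_k\ne0$.

Suppose that there are several components. Then $R_0$ permutes them cyclically. The same
argument, applied to $R_0^2=(1+\delta_0)R_0-\delta_0$, shows that $\delta_0=-1$ and that there are
two components. They are lines, because $R_0-1$ is injective on each. Every $R_m$ is an involution
exchanging these lines, so it preserves the quadratic form which vanishes on them. Hence
$G_W=\OO_2(\CC)$, and the type is (III) by Lemma \ref{dual}.

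Suppose now that $W$ is isotypic. Write $W=W_1\otimes W_2$, where $G_W^0$ acts irreducibly on
$W_1$ and trivially on $W_2$. Then $R_0=h_1\otimes h_2$, and some $h_i$ is not a scalar. If $h_1$
is not, and $\xi\in W_1$ is not an eigenvector, then $R_0$ fixes no non-zero vector of
$\xi\otimes W_2$, so $\dim W_2=1$. In the same way $\dim W_1=1$ if $h_2$ is not a scalar.
If $\dim W_1=1$, then $G_W^0$ consists of scalars. A power of $R_0$ is then scalar, hence trivial,
so $\det G_W$ is finite and $G_W$ is finite, contrary to our assumption.
Thus $G_W^0$ is irreducible, and so is its derived group $D$.

We apply the proposition just recalled. If $D\ne\SL(W)$, then $w\ge3$, and each $R_m$ preserves the
form defining $D$ up to a factor. This factor is $1$, since the fixed hyperplane is not totally
isotropic. By Lemma \ref{dual}, we conclude that $D=\SL(W)$ for type (I). For types (II) and (III),
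$G_W$ lies in $\Sp(W)$ and $\OO(W)$, so $D$ is $\Sp(W)$ and $\SO(W)$ respectively.
The assertion follows because $\det R_m=\delta_0$.
\end{proof}

\begin{lem}\label{radical}
The $R_m$ generate a Zariski dense subgroup of $\widetilde G$.
\end{lem}

\begin{proof}
The kernel of $\cE\to\mathrm{End}(W)$ is $\cJ=B_0\otimes B+B\otimes B_0^*$. We have
\[
\cJ^2=B_0\otimes B_0^*,\qquad \cJ^3=0,\qquad
\cJ/\cJ^2=(B_0\otimes W^\vee)\oplus(W\otimes B_0^*),
\]
where $B_0^*$ is the image of $B_0$ under $*$ and $B/B_0^*$ is identified with $W^\vee$.
The kernel of $\widetilde G\to G_W$ is unipotent. Its Lie algebra $\mathfrak n$ is $\cJ$ for type
(I), and $\{u\in\cJ\mid u^\dagger=-u\}$ for types (II) and (III). Let $H\subset\widetilde G$ be the
closure of the group generated by the $R_m$, and let $\mathfrak h$ be the Lie algebra of
$H_u=H\cap(1+\cJ)$. Since $H$ maps onto $G_W$, it suffices to prove $\mathfrak h=\mathfrak n$.

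The group $G_W$ is reductive by Lemma \ref{dual}. By the Levi decomposition \cite{Mo}, we have
$H=H_1\ltimes H_u$ with $H_1\cong G_W$. Choose an $H_1$-stable complement $W'$ to $B_0$ in $B$.
The image of $\mathfrak h$ in $B_0\otimes W^\vee$ is an $H_1$-submodule, and $H_1$ acts trivially on
$B_0$. So this image is $B_1\otimes W^\vee$ for a subspace $B_1\subset B_0$. Then $W'+B_1$ is stable
under $H$. As it maps onto $W$, its image under $R_m-1$ is $\CC T^m$. Hence it contains every
$T^m$, and $B_1=B_0$. The same argument, applied to the right action of $\cE$ on its second
tensor factor, shows that $\mathfrak h$ maps onto $W\otimes B_0^*$.

For type (I), the modules $W$ and $W^\vee$ are not isomorphic, so $\mathfrak h$ maps onto
$\cJ/\cJ^2$. It then contains $\cJ^2$, because
\[
[\xi_0\otimes\zeta,\ \xi\otimes\zeta_0]=\phi(\zeta^*\xi)\,\xi_0\otimes\zeta_0
\qquad(\xi_0\in B_0,\ \zeta_0\in B_0^*).
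\]
For types (II) and (III), we have $B_0^*=B_0$, and $\mathfrak n/(\mathfrak n\cap\cJ^2)$ projects
isomorphically onto $B_0\otimes W^\vee$. So $\mathfrak h$ maps onto this quotient. It also contains
$\mathfrak n\cap\cJ^2$, because
\[
[\xi_0\otimes\zeta+\delta_0\,\zeta\otimes\xi_0,\ \zeta_0\otimes\xi+\delta_0\,\xi\otimes\zeta_0]
=\delta_0\phi(\zeta^*\xi)\,(\xi_0\otimes\zeta_0+\delta_0\,\zeta_0\otimes\xi_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is proved. A homomorphism of algebraic groups has closed image, so by Lemma
\ref{radical}, $G$ is the closure of the group generated by the $M^mM_0M^{-m}$ with $m\in\ZZ^r$.
The group $\Rf$ is generated by these conjugates for all $m\in\ZZ^n$, and $M_k^2=1$ for $k>r$.
By \eqref{block}, the conjugates for $m$ and $m'$ commute if $m_k-m'_k$ is odd for some $k>r$.
This gives the formula for $\overline{\Rf}$. The formula for $\overline{\Mon}$ follows, since $\Rf$
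is normal and $M_1,\dots,M_n$ commute.

If $\xi v=0$ then $\xi\in B_0$, and if $\ell\circ\zeta^*=0$ then $\zeta\in B_0^*$. So the kernel of
$\iota$ on $\cE$ lies in $\cJ$, and $G\cong G_W\ltimes U$, where $U$ has Lie algebra
$\iota(\mathfrak n)$. For type (I), $\iota(\mathfrak n)$ has codimension $w^2$ in $\iota(\cE)$, which
has dimension $pq$. For types (II) and (III), it has codimension $\frac12w(w+\delta_0)$ in the span
of the $E_{IJ}+\delta_0E_{JI}$. This span consists of the $\cP\times\cQ$ matrices whose block indexed
by $\cP\cap\cQ$ is $\delta_0$-symmetric, so its dimension is $pq-\frac12s(s-\delta_0)$.
\end{proof}

\subsection{Finiteness of $G_W$}
It remains to decide when the exception in Theorem \ref{main} (1) occurs. For $r=0$ the formula
given there holds without exception.

\begin{tm}\label{finite}
{\rm (1)} Let $r\ge1$. The group $G_W$ is finite if and only if $a,b,c_k\in\QQ$,
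$\delta_0\ne1$, and the matrix
\[
K=\Big(\frac{\phi(T^{I-J})}{1-\delta_0}\Big)_{I,J\in\{0,1\}^r}
\]
and all its Galois conjugates are Hermitian and positive semi-definite.
\\
{\rm (2)} Let $r\ge3$. Then $G_W$ is finite if and only if the parameters are resonant,
$\gamma_1,\dots,\gamma_r$ have order $3$, and $r,\gamma_0,\delta_0$ are as in one of the following
rows. The last three columns give $w$, $G_W$ and an example with $n=r$ and all $c_k=\frac13$.
\[
\begin{array}{|c||c|c|c||c|c|c|}\hline
 & r&\text{order of }\gamma_0&\text{order of }\delta_0& w& G_W&(a,b)\\ \hline
\mathrm{(a)}&3&2&2&6&\mathrm{Weyl}(E_6)&(0,1/2)\\ \hline
\mathrm{(b)}&3&3&3&3&G_{25}&(0,1/3)\\ \hline
\mathrm{(c)}&4&3&2&6&\mathrm{Weyl}(E_6)&(0,1/3)\\ \hline
\end{array}
\]
\end{tm}

For $r=1,2$ there are infinite families of finite groups. We do not tabulate them, since (1)
decides each case by a test on matrices of size $2$ or $4$.

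\begin{proof}
(1) Suppose that $G_W$ is finite. Then $R_0$ is a reflection of finite order on $W$, so $\delta_0$
is a root of unity other than $1$. For $k\le r$, some power of $T_k$ centralizes $G_W$ and hence is
scalar on $W$. If $T_k$ itself is not scalar, its eigenvalues $\tau_k^{\pm1}$ are distinct and their
ratio $\gamma_k$ is a root of unity. If $T_k$ is the scalar $\tau_k^{\pm1}$, then \eqref{values}
gives $\gamma_k^{\mp1}=-\delta_0$. So $\gamma_1,\dots,\gamma_n$ are roots of unity.

If $\gamma_0\ne-1$, then $r=n$, and $W=Bv/B_0v$ is the only composition factor of $V$ on which $\Rf$
acts non-trivially. Hence substitution (ii) does not change $G_W$, and $\gamma_0$ is also a root of
unity. It follows that all parameters are rational.

Now $G_W$ and $T_1,\dots,T_r$ generate a finite group. Take an invariant Hermitian inner product on
$W$ with $(1,1)=1$. As $R_0$ is a unitary reflection, $\phi(\xi)=(1-\delta_0)(\xi,1)$. So $K$ is the
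Gram matrix of the vectors $T^I$. The same applies to the Galois conjugates of this group.

Conversely, assume the conditions. The $\lambda_k$ are real, so by \eqref{quad} there is a Hermitian
form on $B$ with $(T^m,T^{m'})=\phi(T^{m-m'})/(1-\delta_0)$ for all $m,m'$. Its matrix is $K$, its
radical is $B_0$, and the $R_m$ preserve it. Everything is defined over a cyclotomic field, and the
$\phi(T^m)$ are algebraic integers. So the $R_m$ preserve the lattice in $W$ spanned by the $T^m$
over the integers of that field. The form on $W$ is definite at every embedding, and hence the group
is finite.

(2) Suppose that $G_W$ is finite. For distinct $k,l\le r$ we have
$\phi(T_lT_k^{-1})=0\ne\phi(T_l)$. So $T_k$ is not scalar on $W$, and $\gamma_k\ne1$ by the above.
Changing the signs of the $\tau_k$ does not affect the positivity of $K$. Also $\kappa=0$ if $r<n$,
and $\kappa^2=(-1)^{n+1}\delta_0|1+\gamma_0|^2$. We may therefore write
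\[
\lambda_k=2\sin\eta_k,\qquad \delta_0=-e^{2\ii\eta},\qquad \kappa=2\,\ii^re^{\ii\eta}\sin\eta_0,
\]
with $0<\eta_k<\frac\pi2$ for $1\le k\le r$, $|\eta|<\frac\pi2$ and $|\eta_0|\le\frac\pi2$.
The characters of $B$ are $T_k\mapsto\ii\epsilon_ke^{-\ii\epsilon_k\eta_k}$ with $\epsilon_k=\pm1$.
Put $\epsilon_0=\epsilon_1\cdots\epsilon_r$ and $\sigma=\eta+\sum_{k=1}^r\epsilon_k\eta_k$.
By \eqref{phi}, $\phi/(1-\delta_0)$ is the linear combination of these characters with coefficients
\begin{equation}\label{coef}
\frac{\cos\sigma-\epsilon_0\sin\eta_0}{\cos\eta\,\prod_{k=1}^r2\cos\eta_k}.
\end{equation}
Hence $K$ is positive semi-definite if and only if each $\sigma$ lies within
$\frac\pi2-\epsilon_0\eta_0$ of a multiple of $2\pi$. Changing one sign $\epsilon_k$ moves $\sigma$
by less than $\pi$, and the two radii concerned add up to $\pi$. So the multiple of $2\pi$ is the
same for all signs, and averaging shows that it is $0$. The condition thus becomes
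\begin{equation}\label{ineq}
\epsilon\eta+\sum_{k=0}^r\epsilon_k\eta_k\le\frac\pi2
\quad\text{for all signs with }\ \epsilon^r\epsilon_0\epsilon_1\cdots\epsilon_r=1 .
\end{equation}

The constraint in \eqref{ineq} involves at least five of the signs. If we prescribe any three signs
and average over the admissible choices of the others, the other terms cancel. So any three of
$|\eta|,|\eta_0|,\eta_1,\dots,\eta_r$ have sum at most $\frac\pi2$. Note that
$|1+\delta_0|=2\sin|\eta|$ and $|1+\gamma_k|=2\sin|\eta_k|$. Take three non-zero members of the list
$1+\delta_0,1+\gamma_0,\dots,1+\gamma_r$. By the concavity of $\log\sin$, their product has absolute
value at most $(2\sin\frac\pi6)^3=1$, with equality only if the three angles are $\pm\frac\pi6$.
The same bound holds for every Galois conjugate. The product is a non-zero algebraic integer, so
equality holds. Thus every non-zero angle is $\pm\frac\pi6$; that is, each of
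$\delta_0,\gamma_0,\dots,\gamma_r$ has order $2$ or $3$.

Let $\nu\ge r$ be the number of non-zero angles. If admissible signs can make all of them positive,
then \eqref{ineq} gives $\nu=3$, which is case (a). Otherwise every angle whose sign occurs in the
constraint is non-zero, and all the non-zero angles but one can be made positive. Then $\nu-2\le3$,
so exactly five angles are non-zero, namely those whose signs occur in the constraint. This is
(b) or (c).

In case (a), \eqref{ineq} holds and two of the coefficients \eqref{coef} vanish, so the parameters
are resonant and $w=6$. For the orders given in (b) and (c), the left-hand sides of \eqref{ineq}
form either the set $\{\frac\pi2,-\frac\pi6,-\frac{5\pi}6\}$ or its negative. A coefficient
\eqref{coef} vanishes exactly when $\pm\sigma+\epsilon_0\eta_0\equiv\frac\pi2\pmod{2\pi}$. Hence
\eqref{ineq} holds if and only if the parameters are resonant. In that event five coefficients
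vanish in (b) and ten in (c), which gives $w$. Orders and resonance are preserved by Galois
conjugation, so $G_W$ is finite in all three cases by (1).

In (a) and (c), the numbers $\phi(T^m)$ are rational integers and $\phi(1)=2$. So $G_W$ is the Weyl
group of an irreducible simply laced root system of rank $6$. This root system has the automorphism
$-T_1$ of order $3$ without non-zero fixed vectors, which excludes $A_6$ and $D_6$. In (b), $G_W$ is
a finite irreducible group of rank $3$ generated by reflections of order $3$, so it is $G_{25}$ by
\cite{ST}.
\end{proof}

We now return to the situation of \cite{GK}.

\begin{cor}\label{irr}
For non-resonant parameters, $w=2^r$ and $\overline{\Rf}$ is the direct product of $2^{n-r}$ copies
of $G_W$. If $\Mon^0$ is irreducible, then $r=n$, and the derived group of $\overline{\Mon}^0$ is
$\SL_{2^n}(\CC)$, $\Sp_{2^n}(\CC)$ or $\SO_{2^n}(\CC)$ according as the type is {\rm (I)},
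{\rm (II)} or {\rm (III)}.
\end{cor}

\begin{proof}
Here $B_0=0$ and $V=\bigoplus_JM^JBv$. By \eqref{block}, each factor of $\overline{\Rf}$ acts only on
its own summand, and $\Mon$ permutes the summands. If $\Mon^0$ is irreducible, there is only one
summand. Also $G_W$ is infinite, since otherwise $\Mon^0$ would be commutative by \eqref{product}.
Now apply Theorem \ref{main} (1).
\end{proof}

\begin{cor}\label{liouville}
For $r\ge3$, the group $\overline{\Mon}^0$ is solvable, that is, all solutions of $E_C$ are
Liouvillian, exactly in the cases {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\overline{\Mon}^0$ is solvable if and only if $G_W^0$ is. Since $T_1$ is not
scalar on $W$, we have $w\ge2$. For type (III) we have $w\ge3$, because $T_1,T_2,T_3$ are mutually
orthogonal and non-isotropic. So $G_W^0$ is not solvable unless $G_W$ is finite.
\end{proof}

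%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transcendence of $F_C$ and periods of Calabi-Yau varieties}
\subsection{The series $F_C$ and its derivatives}
In the next statement, the type, $p$ and $\cP$ refer to the parameters after the normalization
\eqref{norm}. Under our hypotheses this requires only substitution (i) and a renumbering.

\begin{prop}\label{trdeg}
Let $n\ge3$, $a,b,c_k\notin\ZZ_{\le0}$ and $c_k\notin\frac12+\ZZ$, and exclude the cases {\rm (a)},
{\rm (b)} and {\rm (c)}. Put $I_*=(0,\dots,0,1,\dots,1)$, with $z$ zeros. The field generated over
$\CC(x)$ by $F_C(a,b,c;x)$ and all its partial derivatives has transcendence degree $p-1$ if the
type is {\rm (III)} and $I_*\in\cP$, and $p$ otherwise.
\end{prop}

\begin{proof}
We have $r=n$. After normalization, the series multiplied by a monomial is $f=f_I$ with
$I=\bar I_*$, and $a_I,b_I$ are the original $a,b$. By the Galois correspondence, the transcendence
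degree is the dimension of the orbit $\overline{\Mon}\,f$. This orbit is $Gf$, since
$M_1,\dots,M_n$ fix $f$.

The index $I$ is maximal for $\preceq$, and $f_I$ is holomorphic in the parameters near the given
point. So the proof of Proposition \ref{all} shows that $g_I$ is a non-zero multiple of $f$.
Neither $a_I$ nor $b_I$ is a non-positive integer, so $(\rho/\rho_I)u_I$ is a non-zero multiple of
$u_I$. Since $\int u_I=1$, we get $\ell(f)\ne0$. Now
\[
\iota(\xi\otimes\zeta)f=\ell(f)\,\chi(\zeta)\,\xi v,
\]
where $\chi$ is the character $t_k\mapsto\gamma_k^{-1}$ of $A$. So the tangent space of the orbit is
$B'v$, where $B'$ is the image of the Lie algebra of $\widetilde G$ under
$\xi\otimes\zeta\mapsto\chi(\zeta)\xi$.

For type (I), this Lie algebra contains all tensors with trace zero on $W$, and $B'=A$ because
$w\ge2$. For type (II) it consists of the symmetric tensors, and again $B'=A$. For type (III) it
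consists of the alternating tensors, and $B'=\ker\chi$, which is spanned by the $\omega_J$ with
$J\ne I_*$. Lemma \ref{ann} completes the proof.
\end{proof}

\subsection{Calabi-Yau varieties}
For $a=b=c_1=\dots=c_n=1$ we have
\[
F_C=\sum_m\Big(\frac{(m_1+\dots+m_n)!}{m_1!\cdots m_n!}\Big)^2x_1^{m_1}\cdots x_n^{m_n}.
\]
This is the constant term in $y$ of $\big(1-(\sum_kx_ky_k)(\sum_ky_k^{-1})\big)^{-1}$, and hence a
period of the hypersurfaces $(\sum_kx_ky_k)(\sum_ky_k^{-1})=1$ in the torus of $\PP^{n-1}$.
For $n=5$ these are birational to the Calabi-Yau threefolds of Hulek and Verrill \cite{HV}.
The parameters are resonant, so the theorem of \cite{GK} does not apply.

\begin{prop}
Let $a=b=c_1=\dots=c_n=1$ and $n\ge2$. Then
\[
\overline{\Mon}\cong\big(G_W\ltimes\CC^{\,w(2^n-w)}\big)\rtimes\CC^n,\qquad
w=2^n-\binom{n+1}{\lfloor(n+1)/2\rfloor},
\]
where $G_W=\Sp_w(\CC)$ for odd $n$ and $G_W=\OO_w(\CC)$ for even $n$.
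\end{prop}

\begin{proof}
Here $z=r=n$, $\delta_0=(-1)^{n+1}$, $d^+=d^0=2$ and $d^-=0$. Hence $p=s=w$ and $q=2^n$, and $w$ is
the rank of $L^2$ on $A$, where $L=N_1+\dots+N_n$. The kernel of $L^2$ has dimension
$\binom n{\lfloor n/2\rfloor}+\binom n{\lfloor n/2\rfloor+1}$, which gives the formula for $w$.
For $n=2$ we have $w=1$ and $G_W=\{\pm1\}$. For $n\ge3$, $G_W$ is infinite by Theorem \ref{finite}.
Theorem \ref{main} now gives $G_W$ and $\dim U=w(2^n-w)$. The group $U$ is commutative, as it acts
trivially on both $Av\cong W$ and $V/Av$.

All $\rho_I$ coincide, so the construction in Proposition \ref{all} shows that $V$ is free over $A$
with generator $g_{0,\dots,0}$, and that $V/Av\cong A/L^2A$. The group $\exp(\sum_k\CC N_k)$ acts
faithfully on this quotient, while $G$ acts trivially. So the second product in \eqref{product} is
semidirect.
\end{proof}

For example, the family of Hulek and Verrill gives
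$\overline{\Mon}\cong(\Sp_{12}(\CC)\ltimes\CC^{240})\rtimes\CC^5$.

\begin{rem}
The unipotent radical does change under integral shifts of the parameters. Let $n=3$.
For $a=b=c_k=1$ we have $(w,p,q,s)=(2,2,8,2)$ and $\dim U=12$.
The parameters $a=b=c_k=2$ are normalized to $a=b=-1$, $c_k=0$, and then
$\cP=\cQ=\{000,100,010,001\}$. Thus $(w,p,q,s)=(2,4,4,4)$ and $\dim U=7$. In both cases
$G_W=\SL_2(\CC)$, but the transcendence degrees given by Proposition \ref{trdeg} are $2$ and $4$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
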